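\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgrad}{\nabla_\Gamma}
\newcommand{\slap}{\Delta_\Gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title[A short proof of well posedness for a bulk-surface system]{A short proof of well posedness for a ligand-receptor bulk-surface system on a moving domain}
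\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global existence theorem of Alphonse, Elliott and Terra for a bulk-surface model of ligand-receptor binding on a moving domain, including its explicit bound on the receptor concentration. This bound comes from testing the equation once, with a truncation whose level moves in time. An explicit supersolution then bounds the other two unknowns. No De Giorgi iteration, compactness, duality or $L^p$ maximal regularity is needed. A small modification gives bounded solutions in every dimension, a result due to Caetano, Elliott and Tang. We correct the regularity asserted at the initial time, and we add short proofs that the solution is strong and that, on a fixed domain, it converges exponentially to equilibrium.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns a reaction-diffusion system in which a ligand $u$, diffusing outside a moving cell, binds reversibly to a receptor $w$ on the membrane and forms a complex $z$. For $t\in[0,T]$, let $D(t)\subset\R^{d+1}$ be a bounded Lipschitz domain, let $\Gamma(t)\subset D(t)$ be a closed $C^2$-hypersurface, and let $\Omega(t)$ be the region between $\Gamma(t)$ and $\partial D(t)$, with outward unit normal $\nu$. Material in $\Omega(t)$ and on $\Gamma(t)$ is carried by $C^1$ velocity fields $\bV_\Omega$ and $\bV_\Gamma$, and $\bV_\Gamma\cdot\nu$ is the normal velocity of $\Gamma(t)$. With $j:=(\bV_\Omega-\bV_\Gamma)\cdot\nu$ and $\partial^\circ$ the normal time derivative, the system is
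\begin{equation}\label{eq:model}
\begin{aligned}
u_t+\nabla\cdot(u\bV_\Omega)-\delta_\Omega\Delta u&=0&&\text{in }\Omega(t)\\
\delta_\Omega\nabla u\cdot\nu-ju&=r(u,w,z)&&\text{on }\Gamma(t)\\
\nabla u\cdot\nu&=0&&\text{on }\partial D(t)\\
\partial^\circ w+\sgrad\cdot(w\bV_\Gamma)-\delta_\Gamma\slap w&=r(u,w,z)&&\text{on }\Gamma(t)\\
\partial^\circ z+\sgrad\cdot(z\bV_\Gamma)-\delta_{\Gamma'}\slap z&=-r(u,w,z)&&\text{on }\Gamma(t),
\end{aligned}
\qquad\quad r(u,w,z)=\frac{z}{\delta_{k'}}-\frac{uw}{\delta_k}.
\end{equation}
All five parameters are positive. Throughout, the initial data $(u_0,w_0,z_0)$, given on $\Omega_0=\Omega(0)$ and $\Gamma_0=\Gamma(0)$, are bounded and non-negative.

Alphonse, Elliott and Terra \cite{AET} proved that \eqref{eq:model} has a global weak solution with $w$ bounded if $d\le3$, and that $u$ and $z$ are also bounded if $d\le2$. They solve a doubly truncated problem by a compactness argument, pass to a limit in one of the truncations, and run a separate De Giorgi iteration for each unknown. Caetano, Elliott and Tang \cite{CET} obtained bounded solutions in all dimensions, for a wider class of reactions. Their proof develops $L^p$ maximal regularity on evolving surfaces, deduces duality estimates from it, and then bootstraps the integrability. De Giorgi iteration is used again in \cite{ACEV}, where singular limits of the system are studied.

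Our argument replaces these tools by two observations.
\begin{itemize}
\item An $L^2$ bound on $z$ gives an $L^\infty$ bound on $w$ in one step. We truncate $w$ at a level $\ell(t)$ whose speed has an integrable singularity at a chosen time $t_0$. The motion of the level acts as an absorption term, and it forces the part of $w$ above the level to vanish at $t_0$.
\item Once $w$ is bounded, $(u,z)$ is a subsolution of a linear cooperative system, and this system has an explicit supersolution. The two unknowns are much easier to bound together than one after the other.
\end{itemize}
Since all three bounds are then available, the reaction can be cut off in all three variables, and the contraction mapping theorem constructs the solution.

Several ingredients are borrowed. The $L^2$ bound on $z$ uses the energy of \cite[Lemma 2.1]{AET}. For $d\ge4$ we replace it by a polynomial energy of the type found in \cite{MalhamXin,Kouachi,MorganTang,FMTY}. The linear $L^\infty$ estimate is classical \cite[\S III.7]{Lady}, and our proof of it combines De Giorgi's truncations with Nash's inequality \cite{Nash}. Differential inequalities have replaced De Giorgi's iteration before, in work of Tilli \cite{Tilli} and of Perthame and Vasseur \cite{PV}. Time-dependent levels occur in \cite{PV} and, inside an iteration, in the theory of nonlocal equations (see \cite{CN} and its references). We have not seen the one-step argument of Lemma \ref{lem:level} elsewhere. Supersolutions were used for a two-component bulk-surface system in \cite{BFL}.

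\subsection{Weak formulation of the problem}\label{sec:weak}

We adopt the setting of \cite{AET}. The domains are parametrised by the flow $\Phi_t$ of a $C^1$ field $\bV_p$. The maps $\Phi_t\colon\overline{\Omega_0}\to\overline{\Omega(t)}$ are $C^2$-diffeomorphisms, with bounds understood to be uniform in $t$. They satisfy $\Phi_t(\Gamma_0)=\Gamma(t)$, and $\Phi\in C^3([0,T]\times\Gamma_0)$. We put $\bJ_\Omega=\bV_\Omega-\bV_p$ and $\bJ_\Gamma=\bV_\Gamma-\bV_p$; the latter is tangent to $\Gamma(t)$.

A function lies in $L^p_X$ if its pullback by $\Phi_t$ lies in $L^p(0,T;X(0))$, and $\dot a$ denotes the weak time derivative along $\bV_p$ (see \cite{AES}). For $M=\Omega$ or $\Gamma$, let
\[
\cW_M=\{a\in L^2_{H^1(M)}\mid\dot a\in L^2_{H^1(M)^*}\},\qquad \cW=\cW_\Omega\times\cW_\Gamma^2,\qquad \cH(t)=L^2(\Omega(t))\times L^2(\Gamma(t))^2.
\]
For finite $p$ we write $\norm{\cdot}{p}$ for the $L^p$ norm on the surface, taking traces where needed. The norm $\norm{\cdot}{\infty}$ is the essential supremum over the whole set where a function is defined. We set $\beta:=\norm{\sgrad\cdot\bV_\Gamma}{\infty}$.

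The linear parts of \eqref{eq:model} are
\begin{align*}
\langle\cL_\Omega a,\eta\rangle&=\langle\dot a,\eta\rangle+\int_{\Omega(t)}\Big(\delta_\Omega\nabla a\cdot\nabla\eta+(\bJ_\Omega\cdot\nabla a+a\nabla\cdot\bV_\Omega)\eta\Big)-\int_{\Gamma(t)}ja\eta,\\
\langle\cL_\delta a,\eta\rangle&=\langle\dot a,\eta\rangle+\int_{\Gamma(t)}\Big(\delta\sgrad a\cdot\sgrad\eta+(\bJ_\Gamma\cdot\sgrad a+a\sgrad\cdot\bV_\Gamma)\eta\Big).
\end{align*}
The operator $\bL=(\cL_\Omega,\cL_{\delta_\Gamma},\cL_{\delta_{\Gamma'}})$ acts componentwise on $\cW$. For $\mathbf g\in(L^2_{L^2(\Gamma)})^3$, the equation $\bL\ba=\mathbf g$ means that $\langle\bL\ba,\boldsymbol\eta\rangle=\int_{\Gamma(t)}\mathbf g\cdot\boldsymbol\eta$ for almost every $t$ and all $\boldsymbol\eta\in H^1(\Omega(t))\times H^1(\Gamma(t))^2$. Finally, let $\mathbf e=(1,1,-1)$.

\begin{defn}\label{defn:weak}
A triple $\bu=(u,w,z)\in\cW$ is a weak solution of \eqref{eq:model} if $w$ is bounded, $\bL\bu=r(\bu)\mathbf e$ and $\bu(0)=(u_0,w_0,z_0)$.
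\end{defn}

We shall use the usual energy inequality in the following form, which is checked in Appendix \ref{sec:prelim}. For every $K\ge0$ there is a constant $C_K$ such that, if $\ba\in\cW$ and $\bff$ is either $\ba$ or its componentwise positive part $\ba^+$, then
\begin{equation}\label{eq:basic}
\frac12\frac{d}{dt}\norm{\bff}{\cH(t)}^2+K\norm{\bff}{2}^2\le\langle\bL\ba,\bff\rangle+C_K\norm{\bff}{\cH(t)}^2.
\end{equation}

\subsection{Main results}\label{sec:main}

Our main purpose is to prove the next theorem. It contains the global existence theorem \cite[Theorem 1.4]{AET}, with the correction explained in Remark \ref{rem:correction}, and the boundedness asserted in \cite[Theorem 1.5]{AET} and \cite[Corollary 1.2]{CET}.

\begin{theorem}[Global existence and boundedness]\label{thm:existence}
In every dimension $d\ge1$, the system \eqref{eq:model} has a non-negative weak solution with $u$, $w$ and $z$ bounded. It satisfies $\dot w,\dot z\in L^2_{L^2(\Gamma)}(\tau,T)$ for all $\tau>0$, and also for $\tau=0$ if $w_0,z_0\in H^1(\Gamma_0)$. If $d\le3$, then
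\begin{equation}\label{eq:wBound}
\norm{w}{\infty}\le e^{(\beta+\delta_\Gamma)T}\left(\norm{w_0}{\infty}+\frac{C}{\delta_\Gamma\delta_{k'}}\,e^{\left(\frac{A}{2\delta_{k'}}+\frac\beta2\right)T}\Big(\sqrt{2+A}\,\norm{w_0}{2}+\sqrt2\,\norm{z_0}{2}\Big)\right)
\end{equation}
whenever
\begin{equation}\label{eq:A}
A\ge\frac{(\delta_\Gamma-\delta_{\Gamma'})^2}{4\delta_\Gamma\delta_{\Gamma'}}.
\end{equation}
Here $C$ depends only on $d$ and on the constant in Nash's inequality \eqref{eq:nash}.
\end{theorem}

Estimate \eqref{eq:wBound} is the one in \cite{AET}, and \eqref{eq:A} allows every value of $A$ admitted there. Our explicit bounds for $u$ and $z$, given in Lemma \ref{lem:barrier}, have a different form from those in \cite{AET}. Uniqueness follows by the standard argument, as in \cite[Theorem 1.8]{AET}.

\begin{theorem}[Continuous dependence]\label{thm:uniqueness}
Let $\bu_1$ be any weak solution, and let $\bu_2$ be a solution given by Theorem \ref{thm:existence}, possibly for other data. Then
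\[
\norm{\bu_1(t)-\bu_2(t)}{\cH(t)}\le e^{Ct}\norm{\bu_1(0)-\bu_2(0)}{\cH(0)},
\]
where $C$ depends on the solutions only through $\norm{w_1}{\infty}$ and $\norm{u_2}{\infty}$. In particular, the weak solution is unique.
\end{theorem}
\begin{proof}
Let $\ba=\bu_1-\bu_2$. Since $u_1w_1-u_2w_2=w_1(u_1-u_2)+u_2(w_1-w_2)$, we have $\langle\bL\ba,\ba\rangle\le K\norm{\ba}{2}^2$ for a constant $K$ with the stated dependence. Now apply \eqref{eq:basic} and Gronwall's lemma.
\end{proof}

\begin{remark}\label{rem:correction}
In \cite{AET} and \cite{CET}, the regularity $\dot w,\dot z\in L^2_{L^2(\Gamma)}(0,T)$ is stated for data that are merely bounded. This is false in general. Take all velocities zero, $u_0=z_0=0$ and $w_0\notin H^1(\Gamma)$. The unique weak solution is $(0,e^{t\delta_\Gamma\slap}w_0,0)$, and
\[
\int_\tau^T\norm{w_t}{2}^2=\frac{\delta_\Gamma}{2}\Big(\norm{\sgrad w(\tau)}{2}^2-\norm{\sgrad w(T)}{2}^2\Big)\to\infty\quad\text{as }\tau\to0.
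\]
For this reason Theorem \ref{thm:existence} distinguishes $\tau>0$ from $\tau=0$, and Definition \ref{defn:weak} does not require this regularity.
\end{remark}

The other two main results of \cite{AET}, proved there for $d\le2$, also have short proofs, and these work in all dimensions. They play no part in the proof of Theorem \ref{thm:existence}.

\begin{theorem}[Regularity for $u$]\label{thm:strong}
The weak solution satisfies $\dot u\in L^2_{L^2(\Omega)}(\tau,T)$ for all $\tau>0$.
\end{theorem}

When all velocities vanish, testing with constants shows that $M_1=\int_\Omega u+\int_\Gamma z$ and $M_2=\int_\Gamma(w+z)$ are conserved. Let $\bu_\infty=(u_\infty,w_\infty,z_\infty)$ be the unique triple of non-negative constants that has these masses and satisfies $u_\infty w_\infty=z_\infty$. The entropy is
\[
E(\bu)=\int_\Omega u(\log u-1)+\int_\Gamma w(\log w-1)+\int_\Gamma z(\log z-1).
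\]

\begin{theorem}[Convergence to steady state]\label{thm:equilibrium}
Suppose that all velocities vanish, that $\Omega$ and $\Gamma$ are connected, and that $\delta_k=\delta_{k'}=1$. Then there are $C,K>0$ such that, for all $t\ge0$,
\[
\norm{u(t)-u_\infty}{L^1(\Omega)}^2+\norm{w(t)-w_\infty}{1}^2+\norm{z(t)-z_\infty}{1}^2\le Ce^{-Kt}\big(E(\bu(0))-E(\bu_\infty)\big).
\]
\end{theorem}

This last result is also known in all dimensions from \cite{CET}, which treats some moving domains too.

\subsection{Outline of the paper}
For $d\le3$, the range considered in \cite{AET}, the proof of Theorem \ref{thm:existence} consists of \S\ref{sec:existence}, \S\ref{sec:level} and \S\ref{sec:barrier}. The changes for $d\ge4$ are in \S\ref{sec:higher}. Theorems \ref{thm:strong} and \ref{thm:equilibrium} are proved in \S\ref{sec:strong} and \S\ref{sec:equil}, and \S\ref{sec:conclusion} comments on the scope of the method. Appendix \ref{sec:prelim} states the standard facts that we use.

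\section{Existence}\label{sec:existence}

For $m>0$, let $T_m(x)=\min(x^+,m)$ and $r_m(u,w,z)=r(T_mu,T_mw,T_mz)$. The function $r_m$ is bounded and globally Lipschitz. We solve
\begin{equation}\label{eq:truncated}
\bL\bu=r_m(\bu)\mathbf e,\qquad\bu(0)=(u_0,w_0,z_0),
\end{equation}
and then show that the solution is non-negative and bounded independently of $m$.

\subsection{Existence for the truncated problem}
For $\mathbf v\in X:=(L^2_{L^2(\Gamma)})^3$, let $\Theta\mathbf v\in X$ be the trace on $\Gamma$ of the solution of the linear problem $\bL\bu=r_m(\mathbf v)\mathbf e$ with the given initial data. Let $\Lambda$ be the Lipschitz constant of $r_m\mathbf e$. The difference $\bff$ of the solutions corresponding to $\mathbf v_1$ and $\mathbf v_2$ vanishes at $t=0$ and satisfies
\[
\langle\bL\bff,\bff\rangle\le\tfrac14\norm{\mathbf v_1-\mathbf v_2}{2}^2+\Lambda^2\norm{\bff}{2}^2.
\]
Take $K=\Lambda^2+1$ in \eqref{eq:basic}, multiply by $e^{-2C_Kt}$ and integrate:
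\[
\int_0^Te^{-2C_Kt}\norm{\Theta\mathbf v_1-\Theta\mathbf v_2}{2}^2\le\frac14\int_0^Te^{-2C_Kt}\norm{\mathbf v_1-\mathbf v_2}{2}^2.
\]
So $\Theta$ is a contraction for an equivalent norm on $X$. Its fixed point gives a solution $\bu=(u,w,z)\in\cW$ of \eqref{eq:truncated}.

\subsection{Non-negativity}
We have $r_m\ge0$ where $u\le0$ or $w\le0$, and $r_m\le0$ where $z\le0$. Hence $\ba=-\bu$ satisfies $\langle\bL\ba,\ba^+\rangle\le0$ and $\ba^+(0)=0$. By \eqref{eq:basic} and Gronwall's lemma, $u,w,z\ge0$. Consequently
\begin{equation}\label{eq:rBounds}
-\frac{uw}{\delta_k}\le r_m(\bu)\le\frac{z}{\delta_{k'}}.
\end{equation}

\subsection{Proof of existence}

\begin{lem}\label{lem:energy}
If $A$ satisfies \eqref{eq:A}, then for all $t\in[0,T]$,
\[
\norm{z(t)}{2}\le e^{\left(\frac{A}{2\delta_{k'}}+\frac\beta2\right)T}\Big(\sqrt{2+A}\,\norm{w_0}{2}+\sqrt2\,\norm{z_0}{2}\Big).
\]
\end{lem}
\begin{proof}
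Put $v=w+z$. Test the $w$ equation with $v+Aw$ and the $z$ equation with $v$, and add (see \eqref{eq:surfaceId}). The gradient terms sum to
\[
\delta_{\Gamma'}|\sgrad v|^2+(\delta_\Gamma-\delta_{\Gamma'})\sgrad v\cdot\sgrad w+A\delta_\Gamma|\sgrad w|^2,
\]
which is non-negative by \eqref{eq:A}. The reaction terms sum to $Awr_m\le Awz/\delta_{k'}\le Av^2/(2\delta_{k'})$. Therefore
\[
\frac{d}{dt}\int_{\Gamma(t)}(v^2+Aw^2)\le\Big(\beta+\frac{A}{\delta_{k'}}\Big)\int_{\Gamma(t)}(v^2+Aw^2).
\]
The claim follows from Gronwall's lemma and $z^2\le v^2+Aw^2\le(2+A)w^2+2z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By \eqref{eq:rBounds}, the right hand side of the $w$ equation is at most $z/\delta_{k'}$. If $d\le3$, Lemma \ref{lem:energy} and Lemma \ref{lem:level} below give \eqref{eq:wBound}. If $d\ge4$, we bound $w$ by Lemmas \ref{lem:levelp} and \ref{lem:energyp} instead. In both cases the bound is independent of $m$. Lemma \ref{lem:barrier} then bounds $u$ and $z$ independently of $m$. When $m$ exceeds these three bounds, $r_m(\bu)=r(\bu)$, so $\bu$ is a weak solution.

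The time regularity is linear theory. The function $tw$ has zero initial value and $\cL_{\delta_\Gamma}(tw)=tr(\bu)+w\in L^2_{L^2(\Gamma)}$, so $t\dot w\in L^2_{L^2(\Gamma)}$ by \S\ref{sec:linear}. If $w_0\in H^1(\Gamma_0)$, the same result applies to $w$ itself. The argument for $z$ is identical.
\end{proof}

\section{$L^\infty$ bounds}\label{sec:bounds}

\subsection{Boundedness for parabolic problems on evolving surfaces}\label{sec:level}
We use Nash's inequality in additive form: for $f\in H^1(\Gamma(t))$ and every $\epsilon>0$,
\begin{equation}\label{eq:nash}
\norm{f}{2}\le\epsilon\norm{f}{H^1}+C_N\epsilon^{-d/2}\norm{f}{1}.
\end{equation}
In the next proof, diffusion controls the first term on the right and the motion of the level controls the second.

\begin{lem}[Moving level]\label{lem:level}
Let $d\le3$, $\delta>0$ and $\ell_0,G\ge0$. Suppose that $a\in\cW_\Gamma$ solves $\cL_\delta a=g\in L^2_{L^2(\Gamma)}$, with $a(0)\le\ell_0$ and $\norm{g^+(t)}{2}\le G$ for almost every $t$. Then
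\begin{equation}\label{eq:levelBound}
a\le e^{(\beta+\delta)T}\big(\ell_0+CG/\delta\big),
\end{equation}
where $C$ depends only on $d$ and $C_N$.
\end{lem}
\begin{proof}
Fix $t_0\in(0,T]$. For $0\le t<t_0$, put
\[
s=t_0-t,\qquad\epsilon(t)=\tfrac13\sqrt{2\delta s},\qquad\ell(t)=\ell_0+3C_NG\int_0^t\epsilon^{-d/2}.
\]
The level $\ell$ is smooth on $[0,t_0)$. As $d<4$, it has the finite limit $\ell(t_0)=\ell_0+CG\delta^{-1}(\delta t_0)^{1-d/4}$. With $\lambda=\beta+\delta/2$, the function $b=e^{-\lambda t}a-\ell$ satisfies
\[
\cL_\delta b+\lambda b=e^{-\lambda t}g-\ell'-(\lambda+\sgrad\cdot\bV_\Gamma)\ell\le g^+-\ell'.
\]
Test with $f=b^+$ and write $y=\norm{f}{2}^2$. By \eqref{eq:surfaceId},
\begin{equation}\label{eq:levelEnergy}
\frac12y'+\frac\delta2\norm{f}{H^1}^2+\ell'\norm{f}{1}\le\int_{\Gamma(t)}g^+f\le G\sqrt y.
\end{equation}
On the other hand, \eqref{eq:nash} and Young's inequality give
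\begin{equation}\label{eq:levelNash}
3G\sqrt y\le3G\epsilon\norm{f}{H^1}+\ell'\norm{f}{1}\le G^2s+\frac\delta2\norm{f}{H^1}^2+\ell'\norm{f}{1}.
\end{equation}
Adding these, we get $\frac12y'\le G^2s-2G\sqrt y$, that is,
\[
(y-G^2s^2)'\le4G\,(Gs-\sqrt y).
\]
Thus the locally absolutely continuous function $y-G^2s^2$ is non-increasing wherever it is positive. Since $y(0)=0$, we conclude that $y\le G^2s^2$ on $[0,t_0)$.

Now let $t\to t_0$. As $a$ is continuous in time with values in $L^2$, we obtain $a(t_0)\le e^{\lambda t_0}\ell(t_0)$. This implies \eqref{eq:levelBound}, because $x^{1-d/4}\le\max(1,x)\le e^{x/2}$ for $x\ge0$.
\end{proof}

\subsection{The bounds on $u$ and $z$}\label{sec:barrier}
Let $\rho(t,x)=\operatorname{dist}(x,\Gamma(t))$ for $x\in\overline{\Omega(t)}$. By the regularity of the moving surface, there is $\rho_0>0$ such that the collar $\{\rho\le\rho_0\}$ stays away from $\partial D(t)$, and $\rho_t$, $\nabla\rho$ and $\nabla^2\rho$ are continuous and bounded on it. Decrease $\rho_0$ until $3\delta_\Omega/\rho_0\ge2\norm{j}{\infty}+1/\delta_{k'}$, and set
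\[
\phi=1+\big((1-\rho/\rho_0)^+\big)^3,\qquad\lambda_0=\norm{\phi_t+\nabla\cdot(\phi\bV_\Omega)-\delta_\Omega\Delta\phi}{\infty}.
\]
Then $1\le\phi\le2$, and $\phi=1$ near $\partial D(t)$. On $\Gamma(t)$ we have $\phi=2$ and $\nabla\phi\cdot\nu=3/\rho_0$.

\begin{lem}\label{lem:barrier}
Let $d\ge1$, and suppose that the solution of \eqref{eq:truncated} satisfies $w\le B$. Then
\[
u\le2M_0e^{\lambda t}\quad\text{and}\quad z\le M_0e^{\lambda t},\qquad\text{where }M_0=\max(\norm{u_0}{\infty},\norm{z_0}{\infty}),\quad\lambda=\max(\lambda_0,\beta+2B/\delta_k).
\]
\end{lem}
\begin{proof}
Let $\hat z=M_0e^{\lambda t}$ and $\hat u=\hat z\phi$. For $0\le\eta\in H^1(\Omega(t))$, integration by parts gives
\[
\langle\cL_\Omega\hat u,\eta\rangle=\hat z\int_{\Omega(t)}\big(\lambda\phi+\phi_t+\nabla\cdot(\phi\bV_\Omega)-\delta_\Omega\Delta\phi\big)\eta+\hat z\int_{\Gamma(t)}\Big(\frac{3\delta_\Omega}{\rho_0}-2j\Big)\eta\ge\int_{\Gamma(t)}\frac{\hat z}{\delta_{k'}}\eta.
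\]
Also $\cL_{\delta_{\Gamma'}}\hat z=(\lambda+\sgrad\cdot\bV_\Gamma)\hat z\ge B\hat u/\delta_k$ on $\Gamma(t)$. By \eqref{eq:rBounds}, the pair $(u,z)$ satisfies the two opposite inequalities. Hence $\ba=(u-\hat u,0,z-\hat z)$ satisfies
\[
\langle\bL\ba,\ba^+\rangle\le\Big(\frac1{\delta_{k'}}+\frac B{\delta_k}\Big)\int_{\Gamma(t)}(u-\hat u)^+(z-\hat z)^+\le\Big(\frac1{\delta_{k'}}+\frac B{\delta_k}\Big)\norm{\ba^+}{2}^2.
\]
Since $\ba^+(0)=0$, inequality \eqref{eq:basic} and Gronwall's lemma give $\ba^+=0$.
\end{proof}

The proof of Theorem \ref{thm:existence} for $d\le3$ is now complete.

\subsection{Higher dimensions}\label{sec:higher}
Fix an integer $p\ge2$ with $p>d/2$. Lemmas \ref{lem:level} and \ref{lem:energy} have the following $L^p$ versions.

\begin{lem}\label{lem:levelp}
Lemma \ref{lem:level} holds in every dimension if the bound on $g^+$ is replaced by $\norm{g^+(t)}{p}\le G$. The constant $C$ then depends also on $p$.
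\end{lem}
\begin{proof}
Let $n=\frac d4-\frac d{2p}\ge0$. In the proof of Lemma \ref{lem:level}, choose instead
\[
\epsilon^2=\frac{2\delta s}{9(n+1)},\qquad\gamma=G\epsilon^{2n},\qquad\ell'=(3C_N+1)\gamma\epsilon^{-d/2},\qquad Y=\frac{\gamma s}{n+1}.
\]
Then $Y'=-\gamma$. Also $\ell'$ is a multiple of $s^{-d/(2p)}$, so $\ell(t_0)=\ell_0+CG\delta^{-1}(\delta t_0)^{1-d/(2p)}$. In \eqref{eq:levelEnergy} we now use H\"older's and Young's inequalities to estimate
\[
\int_{\Gamma(t)}g^+f\le G\norm{f}{1}^{1-2/p}\norm{f}{2}^{2/p}\le\gamma\epsilon^{-d/2}\norm{f}{1}+\gamma\sqrt y,
\]
while \eqref{eq:levelNash} becomes
\[
3\gamma\sqrt y\le\gamma Y+\frac\delta2\norm{f}{H^1}^2+3C_N\gamma\epsilon^{-d/2}\norm{f}{1}.
\]
Adding gives $(y-Y^2)'\le4\gamma(Y-\sqrt y)$. Hence $y\le Y^2$, which tends to zero as $t\to t_0$, and we finish as before.
\end{proof}

\begin{lem}\label{lem:energyp}
For the solution of \eqref{eq:truncated}, $\sup_t\norm{z(t)}{p}$ is bounded independently of $m$.
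\end{lem}
\begin{proof}
With $A$ as in \eqref{eq:A}, let
\[
c_i=(1+A)^{i(i-1)/2},\qquad H(w,z)=\sum_{i=0}^p\binom pic_iw^iz^{p-i}\ge(w+z)^p.
\]
For $p=2$ this is the energy of Lemma \ref{lem:energy}. Since $r_m$ is bounded, Lemma \ref{lem:levelp} shows that $w$ and $z$ are bounded for each fixed $m$. We may therefore test their equations with the partial derivatives $H_w$ and $H_z$. The gradient terms sum to
\[
p(p-1)\sum_{i=0}^{p-2}\binom{p-2}{i}w^iz^{p-2-i}\Big(\delta_\Gamma c_{i+2}|\sgrad w|^2+(\delta_\Gamma+\delta_{\Gamma'})c_{i+1}\sgrad w\cdot\sgrad z+\delta_{\Gamma'}c_i|\sgrad z|^2\Big).
\]
Each bracket is non-negative, because $c_ic_{i+2}=(1+A)c_{i+1}^2$ and $4\delta_\Gamma\delta_{\Gamma'}(1+A)\ge(\delta_\Gamma+\delta_{\Gamma'})^2$. The reaction terms sum to $(H_w-H_z)r_m$, and
\[
0\le H_w-H_z=p\sum_{i=0}^{p-1}\binom{p-1}{i}(c_{i+1}-c_i)w^iz^{p-1-i}\le pc_p(w+z)^{p-1}.
\]
By \eqref{eq:rBounds} and \eqref{eq:surfaceId}, we obtain $\frac{d}{dt}\int_{\Gamma(t)}H\le\big((p-1)\beta+pc_p/\delta_{k'}\big)\int_{\Gamma(t)}H$. Gronwall's lemma gives the claim.
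\end{proof}

\section{Strong solutions for $u$}\label{sec:strong}

As in \cite[\S4]{AET}, we work on the reference domain. We then treat the equation as a perturbed gradient flow of a convex energy, in the manner of \cite{Brezis}, and use convexity to bound the difference quotients in time.

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Pull all functions back by $\Phi_t$, keeping their names, and absorb the Jacobian determinant into the test function. For almost every $t$ and all $\psi\in H^1(\Omega_0)$, the $u$ equation becomes
\[
\langle u',\psi\rangle+\int_{\Omega_0}(\mathbf B\nabla u\cdot\nabla\psi+\lambda u\psi)+\int_{\Gamma_0}(qu-g)\psi=\int_{\Omega_0}F\psi.
\]
Here, with $\mathbf M=(\mathbf D\Phi_t)^{-1}$ and $\nu_0$ the normal to $\Gamma_0$,
\[
\mathbf B=\delta_\Omega\mathbf M\mathbf M^T,\qquad q=|\mathbf M^T\nu_0|\,(w/\delta_k-j),\qquad g=|\mathbf M^T\nu_0|\,z/\delta_{k'}.
\]
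We have added $\lambda u$ to both sides, and $F$ collects the lower order terms, so that $|F|\le C(|u|+|\nabla u|)$. The matrix $\mathbf B$ is uniformly positive definite, and $\mathbf M$ and $j$ are Lipschitz in time. By Theorem \ref{thm:existence}, $q$ and $g$ are bounded, and $\kappa:=\norm{q'}{L^1(\Gamma_0)}+\norm{g'}{L^1(\Gamma_0)}$ belongs to $L^1(\tau,T)$ for every $\tau>0$.

By the trace inequality \eqref{eq:trace}, we can fix $\lambda$ so large that
\[
\mathcal E_t(\psi)=\frac12\int_{\Omega_0}(\mathbf B\nabla\psi\cdot\nabla\psi+\lambda\psi^2)+\int_{\Gamma_0}\Big(\frac12q\psi^2-g\psi\Big)+\lambda
\]
is convex and non-negative. Let $e(t)=\mathcal E_t(u(t))$, which is integrable, and let $\tau>0$ be a Lebesgue point of $e$. Write $\norm{\cdot}{}$ for the $L^2(\Omega_0)$ norm. Test the equation at time $s>t\ge\tau$ with $u(s)-u(t)$. By convexity,
\[
\frac12\frac{d}{ds}\norm{u(s)-u(t)}{}^2\le\mathcal E_s(u(t))-e(s)+\norm{F(s)}{}\norm{u(s)-u(t)}{}.
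\]
Since $u$ is bounded,
\[
\mathcal E_s(u(t))\le e(t)+C(s-t)\norm{\nabla u(t)}{}^2+C\int_t^s\kappa.
\]
Put $s=t+\sigma$, and integrate over $\sigma\in(0,h)$ and $t\in(\tau,T-h)$. As $e\ge0$, we have
\[
\int_\tau^{T-h}\big(e(t)-e(t+\sigma)\big)\,dt\le\int_\tau^{\tau+\sigma}e\le C\sigma.
\]
It follows that
\[
N(h)^2:=\int_\tau^{T-h}\norm{u(t+h)-u(t)}{}^2\,dt\le Ch^2+C\int_0^hN(\sigma)\,d\sigma.
\]
The finite number $S=\sup_{\sigma\le h}N(\sigma)$ thus satisfies $S^2\le Ch^2+ChS$. Hence $N(h)\le Ch$, and so $u'\in L^2(\tau,T;L^2(\Omega_0))$. The Lebesgue point $\tau$ can be taken arbitrarily small.
\end{proof}

\section{Exponential convergence to equilibrium}\label{sec:equil}

We use the entropy method of Desvillettes and Fellner \cite{DF}, as do \cite{AET} and \cite{CET}. The simplification is that we compare the reaction with its value at the means in $L^1$ rather than in $L^2$, so that neither a decomposition of $\Gamma$ nor a separate treatment of small means is required.

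We assume the hypotheses of Theorem \ref{thm:equilibrium}. Constants may depend on the domain, the diffusivities, $M_1$ and $M_2$. Let $(U,W,Z)=(\sqrt u,\sqrt w,\sqrt z)$ and
\[
\mathcal R=E(\bu)-E(\bu_\infty),\qquad\mathcal D=\norm{\nabla U}{L^2(\Omega)}^2+\norm{\sgrad W}{2}^2+\norm{\sgrad Z}{2}^2+\norm{UW-Z}{2}^2.
\]
The inequality $\log x\le x-1$ shows that $\varphi(x,y)=x\log(x/y)-x+y$ satisfies
\begin{equation}\label{eq:phi}
(\sqrt x-\sqrt y)^2\le\varphi(x,y)\le(x-y)^2/y\qquad\text{for }x\ge0,\ y>0.
\end{equation}
The conservation laws and $z_\infty=u_\infty w_\infty$ give
\begin{equation}\label{eq:split}
\mathcal R=\sum_{a\in\{u,w,z\}}\int\varphi(a,a_\infty)=\sum_{a\in\{u,w,z\}}\int\Big(a\log\frac a{\bar a}+\varphi(\bar a,a_\infty)\Big).
\end{equation}
Each integral, and each mean $\bar a$, is taken over the domain of $a$. If $a_\infty=0$, which happens only when $M_1M_2=0$, then $a$ vanishes identically and its term is omitted.

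\begin{lem}\label{lem:EED}
For non-negative $(u,w,z)$ with masses $M_1,M_2$ and with $U,W,Z$ in $H^1$, we have $\mathcal R\le C\mathcal D$.
\end{lem}
\begin{proof}
The logarithmic Sobolev inequality \eqref{eq:LSI} bounds the terms $\int a\log(a/\bar a)$ by $C\mathcal D$. For the other terms, let $\xi=\bar z-z_\infty$ and $\theta=|\Gamma|/|\Omega|$. The conservation laws give $\bar w-w_\infty=-\xi$ and $\bar u-u_\infty=-\theta\xi$, so
\[
\bar z-\bar u\bar w=(1+\bar u+\theta w_\infty)\,\xi.
\]
By \eqref{eq:phi}, it remains to prove that $|\bar z-\bar u\bar w|\le C\sqrt{\mathcal D}$.

Let $U_*,W_*,Z_*$ be the square roots of $\bar u,\bar w,\bar z$; they are bounded in terms of the masses. The constant $U_*$ has the same $L^2(\Omega)$ norm as $U$, so $\norm{U_*-\bar U}{L^2(\Omega)}\le\norm{U-\bar U}{L^2(\Omega)}$. The Poincar\'e and trace inequalities therefore give $\norm{U-U_*}{2}\le C\sqrt{\mathcal D}$. The same bound holds for $W-W_*$ and $Z-Z_*$. Now integrate the identity
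\[
U_*W_*-Z_*=(UW-Z)-(U-U_*)W-U_*(W-W_*)+(Z-Z_*)
\]
over $\Gamma$. The Cauchy--Schwarz inequality and $\norm{W}{2}^2\le M_2$ give $|U_*W_*-Z_*|\le C\sqrt{\mathcal D}$. Multiplying by $U_*W_*+Z_*$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equilibrium}]
Test the three equations with $\log(u+\epsilon)$, $\log(w+\epsilon)$ and $\log(z+\epsilon)$, add, and integrate over $(s,t)$. Put $x=(u+\epsilon)(w+\epsilon)$ and $y=z+\epsilon$. The solution is bounded on $[0,t]$, so the reaction terms sum to
\[
(z-uw)\log\frac xy=(y-x)\log\frac xy+O(\epsilon|\log\epsilon|)\le-4(\sqrt x-\sqrt y)^2+O(\epsilon|\log\epsilon|).
\]
The gradient terms are $4\delta_\Omega|\nabla\sqrt{u+\epsilon}|^2$ and its two surface analogues. Let $\epsilon\to0$. By lower semicontinuity, $U,W,Z$ lie in $H^1$ at almost every time, and
\[
\mathcal R(t)+4\min(1,\delta_\Omega,\delta_\Gamma,\delta_{\Gamma'})\int_s^t\mathcal D\le\mathcal R(s)\qquad\text{for }0\le s\le t.
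\]
Thus $\mathcal R$ is non-increasing, and Lemma \ref{lem:EED} gives $(1+K(t-s))\mathcal R(t)\le\mathcal R(s)$ for some $K>0$. Applying this on $n$ equal subintervals of $[0,t]$ and letting $n\to\infty$, we get $\mathcal R(t)\le e^{-Kt}\mathcal R(0)$. Finally, \eqref{eq:phi} and \eqref{eq:split} give
\[
\norm{u-u_\infty}{L^1(\Omega)}^2\le\norm{U+\sqrt{u_\infty}}{L^2(\Omega)}^2\norm{U-\sqrt{u_\infty}}{L^2(\Omega)}^2\le4M_1\mathcal R,
\]
and the same estimate holds for $w$ and $z$ with $M_2$ in place of $M_1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof of Theorem \ref{thm:existence} uses only two properties of the reaction: it is locally Lipschitz, and $-uw/\delta_k\le r\le z/\delta_{k'}$ for non-negative arguments. So it also applies to the cooperative binding law of \cite{ACEV}, in which $uw$ is replaced by $u^nw/(1+u^n)$ with $n>1$. We have not tried to cover the full class of polynomially growing reactions in \cite{CET}. Our $L^\infty$ bounds, like those of \cite{AET,CET}, depend on $T$.

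\appendix
\section{Preliminary results}\label{sec:prelim}

\subsection{Useful inequalities}
Nash's inequality \cite{Nash} on a compact $d$-dimensional surface reads
\[
\norm{f}{2}\le C\norm{f}{H^1}^{d/(d+2)}\norm{f}{1}^{2/(d+2)},
\]
and Young's inequality turns it into \eqref{eq:nash}. The interpolated trace inequality \cite[Theorem 1.5.1.10]{Grisvard} states that, for every $\epsilon>0$,
\begin{equation}\label{eq:trace}
\int_{\partial\Omega(t)}f^2\le\epsilon\int_{\Omega(t)}|\nabla f|^2+C_\epsilon\int_{\Omega(t)}f^2.
\end{equation}
Pulling back by $\Phi_t$ shows that the constants in both inequalities can be chosen independently of $t\in[0,T]$. In \S\ref{sec:equil} we also use the Poincar\'e and logarithmic Sobolev inequalities on a connected $M=\Omega$ or $\Gamma$ (for the latter, see \cite{DF2}):
\begin{equation}\label{eq:LSI}
\int_M|f-\bar f|^2\le C\int_M|\nabla_Mf|^2,\qquad\int_Ma\log\frac a{\bar a}\le C\int_M|\nabla_M\sqrt a|^2\quad(a\ge0).
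\end{equation}

\subsection{Calculus identities}
Functions in $\cW_M$ are continuous in time with values in $L^2$. For $a=(a_1,\dots,a_n)\in\cW_M^n$, the transport formula extends by density to
\[
\frac{d}{dt}\int_{M(t)}H(a)=\sum_i\langle\dot a_i,\partial_iH(a)\rangle+\int_{M(t)}H(a)\,\nabla_M\cdot\bV_p,
\]
the integral on the left being absolutely continuous in time. Here $H$ is a $C^2$ function with bounded second derivatives, a restriction that is unnecessary when $a$ is bounded. The choice $H(x)=\frac12(x^+)^2$ is also allowed; see \cite{AES,AE}.

Since $\Gamma(t)$ is closed and $\bJ_\Gamma$ is tangential, $\int_{\Gamma(t)}\bJ_\Gamma\cdot\sgrad H(a)=-\int_{\Gamma(t)}H(a)\sgrad\cdot\bJ_\Gamma$. Hence
\begin{equation}\label{eq:surfaceId}
\begin{aligned}
\sum_i\langle\cL_{\delta_i}a_i,\partial_iH(a)\rangle&=\frac{d}{dt}\int_{\Gamma(t)}H(a)+\sum_i\delta_i\int_{\Gamma(t)}\sgrad a_i\cdot\sgrad\big(\partial_iH(a)\big)\\
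&\quad+\int_{\Gamma(t)}\Big(\sum_ia_i\partial_iH(a)-H(a)\Big)\sgrad\cdot\bV_\Gamma.
\end{aligned}
\end{equation}
If $H$ is positively homogeneous of degree $p$, the last bracket equals $(p-1)H(a)$. The same computation in the bulk gives, for $f=a$ or $f=a^+$,
\[
\langle\cL_\Omega a,f\rangle=\frac12\frac{d}{dt}\int_{\Omega(t)}f^2+\int_{\Omega(t)}\Big(\delta_\Omega|\nabla f|^2+\frac12f^2\,\nabla\cdot\bV_\Omega\Big)+\frac12\int_{\partial\Omega(t)}f^2\,\bJ_\Omega\cdot\nu-\int_{\Gamma(t)}jf^2.
\]
By \eqref{eq:trace}, the gradient term absorbs both boundary integrals, as well as $K\int_{\Gamma(t)}f^2$, at the cost of a multiple of $\int_{\Omega(t)}f^2$. Adding \eqref{eq:surfaceId} for the two surface components, with $H(x)=\frac12x^2$ or $\frac12(x^+)^2$, proves \eqref{eq:basic}.

\subsection{Linear equations}\label{sec:linear}
The spatial parts of $\cL_\Omega$ and $\cL_\delta$ are bounded forms on $H^1$ that satisfy G\aa rding's inequality; for $\cL_\Omega$ this follows from \eqref{eq:trace}. We use two results of the classical $L^2$ theory of J.-L.~Lions, in their versions for evolving spaces \cite[Theorems 3.6 and 3.13]{AES}.
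\begin{enumerate}
\item For $\mathbf g\in(L^2_{L^2(\Gamma)})^3$ and initial data in $\cH(0)$, the uncoupled linear system $\bL\ba=\mathbf g$ has a unique solution in $\cW$.
\item If $a\in\cW_\Gamma$, $\cL_\delta a\in L^2_{L^2(\Gamma)}$ and $a(0)\in H^1(\Gamma_0)$, then $\dot a\in L^2_{L^2(\Gamma)}$.
\end{enumerate}

\end{document}
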